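\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\gl}{\mathfrak{gl}_n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hives}{\mathsf{Hives}}
\newcommand{\Crystals}{\mathsf{Crystals}}
\newcommand{\HIVE}{\mathtt{HIVE}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tet}{\mathcal T}
\newcommand{\Oct}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\wh}{\widehat}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Wavefronts, hives and $\gl$ crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Henriques and Kamnitzer that the
category of $\gl$ crystals is equivalent to the category of hives,
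compatibly with associators and commutors. The proof uses no tableau
algorithms. On a wavefront, the octahedron recurrence says that one side
of each unit triangle carries the minimum of the labels on the other two.
A crystal operator adds a function with values $0$ and $1$ that preserves
this condition. Both compatibilities follow from this one fact.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hives}
Hives are concave integer labellings of a triangular grid, and they count
tensor product multiplicities for $\gl$. Knutson, Tao and Woodward
\cite{KTW} explained the associativity of these numbers by running the
octahedron recurrence through a tetrahedron. Henriques and Kamnitzer
\cite{HK} added boundary rules to the recurrence, and explained
commutativity by running it through a quarter of an octahedron. The two
resulting bijections are the associator and the commutor of a category
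$\Hives$.

\subsection{Equivalence of categories}
The main theorem of \cite{HK}, Theorem \ref{main} below, identifies this
category, with its associator and commutor, with the category of $\gl$
crystals. The original proof passes through algorithms on tableaux. The
tetrahedron is matched with row insertion, which is tied to crystals by
jeu de taquin and Haiman's theorem on dual equivalence. The quarter
octahedron is matched with a product of Bender--Knuth moves, and a further
computation with recording tableaux locates the lowest weight elements.
Danilov and Koshevoy \cite{DK3} later recovered both bijections from their
theory of arrays \cite{DK2}. That route rests on the commutation of the
horizontal and vertical operators on arrays, and on a description of the
RSK correspondence by the recurrence.

We compare the recurrence with the crystal operators directly, and use none
of these tools. We quote only the classical facts needed to state the
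theorem: the crystal structure on tableaux and their tensor products, and
the involution that exchanges $e_i$ with $f_{n-i}$. In particular, we prove
that the two bijections are well defined, and we do not assume the
Littlewood--Richardson rule.

\subsection{Wavefronts}
The operator $e_i$ changes one row of a triangular labelling, at the first
place where a rhombus inequality is tightest. We show that the recurrence
confines this change to the wavefront through that row, and we write the
change down (Lemma \ref{path}). In the tetrahedron, the wavefront is a
triangle that joins one row to a concatenation of two rows. This gives the
tensor product rule. In the quarter octahedron, it is a pair of triangles
that joins row $i$ to row $n-i$ read backwards. This gives the
Sch\"utzenberger involution.

Wavefronts and their transverse rhombi come from \cite{HK}, where they are
used to propagate the rhombus inequalities; see also \cite{KTW,DK1}.
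Lemma \ref{min} is the identity behind that propagation. It can be viewed
as a tropical, local form of the additivity of the potential of Goncharov
and Shen \cite{GS}, who also put geometric crystal structures on
configurations of flags. More generally, Fei \cite{Fei} transports crystal
structures along cluster mutations. The formulas of Lemma \ref{dict} are
known \cite{HK,BFPS}, and Lemma \ref{extreme} and Theorem \ref{schutz}
correspond to steps in \cite{HK}. What this paper adds is the explicit
perturbation of Lemma \ref{path}, its passage across the corner of
space-time, and the short proofs that result.

\section{Hives}

Let $\triangle_n$ be the set of triples $(x,y,z)$ of nonnegative integers
with sum $n$. Picture it as a triangular grid whose top, left and right
corners are $(0,0,n)$, $(n,0,0)$ and $(0,n,0)$. A \textbf{labelling} is a
function $P:\triangle_n\to\Z$, and we abbreviate $P(x,y,n-x-y)$ to
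$P(x,y)$. The points with $x+y=i$ form \textbf{row} $i$. The bottom, left
and right \textbf{sides} of $P$ are the sequences $\lambda,\mu,\nu\in\Z^n$
given by
\begin{gather*}
\lambda_k=P(n-k,k)-P(n-k+1,k-1),\\
\mu_k=P(k,0)-P(k-1,0),\qquad \nu_k=P(0,k)-P(0,k-1).
\end{gather*}

A \textbf{rhombus} is a union of two coplanar unit triangles with a common
edge, its short diagonal. Its \textbf{slack} is the sum of the labels at
the ends of that edge, minus the sum at the two acute vertices. A rhombus
is \textbf{vertical} if its short diagonal lies in a row. For $0<i<n$, let
$m_i(P)$ be the least slack of a vertical rhombus on row $i$.

A \textbf{hive} is a labelling with no negative slack, taken up to an
additive constant. Its sides belong to the set $\Lambda_+$ of weakly
decreasing sequences. We write $\HIVE_{\lambda\mu}^\nu$ for the set of hives
with bottom, left and right sides $\lambda,\mu,\nu$. A \textbf{quasi-hive}
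is a labelling in which only vertical rhombi may have negative slack.

The differences of a labelling along its rows form an array
\[
\wh P(i,j)=P(i-j,j)-P(i-j+1,j-1),\qquad 1\le j\le i\le n,
\]
which determines $P$ up to adding a constant to each row. The slacks of the
non-vertical rhombi are the numbers $\wh P(i,j)-\wh P(i-1,j)$ and
$\wh P(i-1,j)-\wh P(i,j+1)$. So $P$ is a quasi-hive exactly when $\wh P$ is
a \textbf{Gelfand--Tsetlin pattern}, that is, an integer array $T$ with
$T(i,j)\ge T(i-1,j)\ge T(i,j+1)$.

\subsection{The category $\Hives$}
Its objects are families $A=(A_\lambda)_{\lambda\in\Lambda_+}$ of finite
sets, almost all empty, and its morphisms are families of maps. The tensor
product is
\[
(A\otimes B)_\nu=\bigsqcup_{\lambda,\mu}
A_\lambda\times B_\mu\times\HIVE_{\lambda\mu}^\nu .
\]

\section{The Octahedron Recurrence}

We work in the part $x,y\ge0$ of space-time, with coordinates $(x,y,t)$ and
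unit vectors $\bx,\by,\bt$. The planes $x=0$ and $y=0$ are the
\textbf{walls}. An integer point is a \textbf{lattice point} if $x+y+t$ is
even, and a \textbf{centre} otherwise. The six points $c\pm\bx$, $c\pm\by$,
$c\pm\bt$ span the octahedron of the centre $c$. For an integer function
$F$ on lattice points, put $S_\bx=F(c+\bx)+F(c-\bx)$, and define $S_\by$
and $S_\bt$ likewise. The recurrence at $c=(x,y,t)$ is
\[
S_\bt=\begin{cases}
\max(S_\bx,S_\by)&\text{if }x,y>0\quad\text{(interior rule)},\\
S_\bx&\text{if }x>0=y\quad\text{(wall rule)},\\
S_\by&\text{if }y>0=x\quad\text{(wall rule)},\\
F(c+\bx)+F(c+\by)&\text{if }x=y=0\quad\text{(corner rule)}.
\end{cases}
\]
(In \cite{HK} there are also walls at $x=n$ and $y=n$, but their rules play
no part in the associator or the commutor.) A \textbf{solution} on a region
is a function that obeys the recurrence whenever $c\pm\bt$ both lie in the
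region. Any function of the form
\begin{equation}\label{trivial}
g_1(t-x+y)+g_2(t+x-y)+g_3(t+x+y)+g_3(t-x-y)
\end{equation}
obeys the corner rule and has $S_\bx=S_\by=S_\bt$, so it is a solution.

\subsection{Slacks on a wavefront}
A \textbf{wavefront plane} is a plane on which one of the four forms
$t\pm x\pm y$ equals an even constant. An octahedron meets such a plane in
a face or not at all, and these faces tile the plane by unit triangles.
Each unit triangle has one \textbf{horizontal} side, on which $t$ is
constant. Each edge $uv$ in the plane is the short diagonal of exactly one
rhombus not contained in the plane. We call this its \textbf{transverse}
rhombus, and we call the slack of $F$ on it the \textbf{slack of $uv$}. An
edge in a wall is given slack $\infty$.

A function $r$ on the sides of a unit triangle obeys the \textbf{minimum
rule} if its value on the horizontal side is the smaller of its other two
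values.

\begin{Lemma}\label{min}
Let $c$ be a centre with $(x,y)\ne(0,0)$, and take a face of its octahedron
lying in $x,y\ge0$. The recurrence holds at $c$ if and only if the slacks
of the sides of that face obey the minimum rule.
\end{Lemma}

\begin{proof}
After reflecting, the face has vertices $c+\bx$, $c+\by$, $c+\bt$. Put
$p=c+\bx+\by+\bt$ and $K=F(c+\bx)+F(c+\by)+F(c+\bt)-F(p)$. The transverse
rhombus of the side opposite $c+\bt$ has acute vertices $p$ and $c-\bt$, so
this side has slack $K-S_\bt$. Likewise the other two sides have slacks
$K-S_\bx$ and $K-S_\by$. When $c$ is on a wall, the one of these that is
undefined is replaced by $\infty$.
\end{proof}

Now let $\Delta$ be a large triangle in a wavefront plane, tiled by unit
triangles. Its horizontal side is its \textbf{base}, and its other two
sides form its \textbf{roof}. Draw it with the base at the bottom, running
from a corner $o$ on the left to a corner $o'$ on the right, and direct
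every edge from left to right. A \textbf{crossing} is a directed path from
$o$ to $o'$. The base and the roof are crossings.

\begin{Lemma}\label{path}
Let $r$ label the edges of $\Delta$ by elements of $\Z\cup\{\infty\}$,
obeying the minimum rule on every unit triangle. Suppose that the least
label $m$ is finite.
\begin{enumerate}
\item[(a)] Every crossing contains an edge with label $m$.
\item[(b)] There is a function $\chi$ on the vertices that, along every
crossing, equals $0$ before the first such edge and $1$ after it.
\item[(c)] The labels $r'(uv)=r(uv)+\chi(u)+\chi(v)$ also obey the minimum
rule.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the minimum rule, pushing a directed path upwards across a unit triangle
does not change its least label. After enough pushes, the path consists of
ascents followed by descents, and is then determined by its endpoints. So
the least label on a directed path depends only on its endpoints. Every
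edge lies on a crossing, which gives (a). For (b), put $\chi(v)=1$ if the
directed paths from $o$ to $v$ contain the label $m$, and $\chi(v)=0$
otherwise.

For (c), take a unit triangle $u\to w\to v$ with horizontal side $uv$. If
$\chi$ is constant on it, all three labels change by the same amount.
Otherwise $r(uv)=m$, so $r'(uv)=m+1$, and $(\chi(u),\chi(w),\chi(v))$ is
$(0,0,1)$ or $(0,1,1)$. In the first case $r'(wv)=m+1$ and
$r'(uw)=r(uw)\ge m+1$. In the second, $r'(uw)=m+1$ and $r'(wv)\ge m+2$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7]
\foreach \nm/\xx/\yy in {a/0/0,b/2/0,c/4/0,d/6/0,e/1/1.6,f/3/1.6,
  g/5/1.6,h/2/3.2,i/4/3.2,j/3/4.8}
  {\coordinate (\nm) at (\xx,\yy);}
\foreach \uu/\vv/\rr in {a/e/3,e/h/2,h/j/1,j/i/0,i/g/2,g/d/1,h/i/0,
  h/f/0,f/i/4,e/f/0,f/g/2,e/b/1,b/f/0,f/c/2,c/g/3,a/b/1,b/c/0,c/d/1}
  {\draw (\uu)--node[fill=white,inner sep=1.5pt]{\small\rr}(\vv);}
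\foreach \nm in {a,b,e,h,j} {\filldraw[fill=white] (\nm) circle (4pt);}
\foreach \nm in {c,d,f,g,i} {\fill (\nm) circle (4pt);}
\node[left=3pt] at (a) {$o$};
\node[right=3pt] at (d) {$o'$};
\end{tikzpicture}
\caption{Labels obeying the minimum rule, with $m=0$. The function $\chi$
equals $1$ at the black vertices.}
\end{figure}

Adding $\chi$ to $F$ on $\Delta$ increases the slack of $uv$ by
$\chi(u)+\chi(v)$, because the acute vertices of a transverse rhombus lie
off the plane. So when the labels are slacks, part (c) and Lemma \ref{min}
say that \emph{adding $\chi$ preserves the interior rule}.

\section{Operations on Hives}

\subsection{Associator}
Let $\Tet$ be the tetrahedron $|x-y|\le t\le n-|n-x-y|$. Its lattice points
correspond to the quadruples $a=(a_0,a_1,a_2,a_3)$ of nonnegative integers
with sum $n$, by
\[
(x,y,t)=(a_1+a_2,\ a_2+a_3,\ a_1+a_3).
\]
Only the interior rule occurs. Let $\bu_0,\dots,\bu_3$ be the standard
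basis of $\Z^4$. For each $w\in\Z_{\ge0}^4$ with sum $n-2$, the rule reads
\begin{equation}\label{ptolemy}
F_{02}+F_{13}=\max(F_{01}+F_{23},\,F_{03}+F_{12}),
\qquad F_{jk}=F(w+\bu_j+\bu_k).
\end{equation}
The \textbf{faces} of a solution $F$ are the four labellings
\begin{align*}
M(x,y,z)&=F(z,0,x,y),& P(x,y,z)&=F(0,z,x,y),\\
N(x,y,z)&=F(z,x,y,0),& Q(x,y,z)&=F(z,x,0,y).
\end{align*}
Running the recurrence forwards, any values on $M\cup N$ extend to a unique
solution. Running it backwards, so do any values on $P\cup Q$.

\begin{Proposition}\label{faces}
Let $F$ be a solution on $\Tet$.
\begin{enumerate}
\item[(a)] $M$ and $N$ are quasi-hives if and only if $P$ is a hive and $Q$
is a quasi-hive.
\item[(b)] $M$ and $N$ are hives if and only if $P$ and $Q$ are hives.
\end{enumerate}
\end{Proposition}

\begin{proof}
Read indices modulo $4$. Call a rhombus in a face $a_j=0$ a $k$-rhombus,
for $k\ne j$, if $a_k$ is constant on its short diagonal. The $0$-rhombi
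are the vertical rhombi of $M$, $N$ and $Q$.

For $0<d<n$, the slice $a_k=d$ is a triangle in a wavefront plane. Its
transverse rhombi and the octahedra of its unit triangles lie in $\Tet$, so
its slacks obey the minimum rule. As $d$ varies, the transverse rhombi of
the boundary edges are exactly the $k$-rhombi. The base lies in the face
$a_{k+2}=0$, and the roof lies in the faces $a_{k\pm1}=0$. Thus one of them
lies in $M\cup N$ and the other in $P\cup Q$. By Lemma \ref{path}(a), the
$k$-rhombi of $M\cup N$ all have nonnegative slack if and only if those of
$P\cup Q$ do. Take $k=1,2,3$ for (a), and all $k$ for (b).
\end{proof}

Reading off the sides, we see that $(M,N)\mapsto(P,Q)$ is a bijection
\[
\bigsqcup_\delta\HIVE_{\lambda\delta}^\rho\times\HIVE_{\mu\nu}^\delta
\longrightarrow
\bigsqcup_\gamma\HIVE_{\lambda\mu}^\gamma\times\HIVE_{\gamma\nu}^\rho .
\]
The \textbf{associator} $\alpha:A\otimes(B\otimes C)\to(A\otimes B)\otimes C$
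of $\Hives$ sends $(a,(b,c,N),M)$ to $((a,b,P),c,Q)$.

\subsection{Commutor}
Let $\Oct$ be the quarter octahedron $x,y\ge0$, $x+y\le t\le2n-x-y$. For
any labelling $R$, there is a unique solution $F$ on $\Oct$ with
$F(x,y,x+y)=R(x,y)$. Put
\[
R^\dagger(x,y)=F(x,y,2n-x-y).
\]
The symmetry $t\mapsto2n-t$ shows that $R^{\dagger\dagger}=R$. For a
labelling $P$, define
\[
P^\circ(x,y,z)=P(y,z,x),\qquad P^\star=(P^\circ)^\dagger .
\]

\begin{Proposition}\label{star}
The map $P\mapsto P^\star$ is a bijection
$\HIVE_{\lambda\mu}^\nu\to\HIVE_{\mu\lambda}^\nu$.
\end{Proposition}

The \textbf{commutor} $\sigma:A\otimes B\to B\otimes A$ of $\Hives$ sends
$(a,b,P)$ to $(b,a,P^\star)$. We prove Proposition \ref{star} in Section
\ref{sec:com}, where it comes out of the comparison with crystals.

\section{$\gl$ Crystals}

A \textbf{crystal} is a finite set $B$ with a map $\wt:B\to\Z^n$ and
mutually inverse partial maps $e_i,f_i$ for $0<i<n$. An undefined value is
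written $0$. The map $e_i$ raises $\wt_i$ by one and lowers $\wt_{i+1}$ by
one, leaving the other coordinates fixed. Let $\varepsilon_i(b)$ and
$\varphi_i(b)$ be the numbers of times that $e_i$ and $f_i$ can be applied
to $b$. We require $\varphi_i-\varepsilon_i=\wt_i-\wt_{i+1}$. Morphisms are
maps that commute with all of this structure. A \textbf{highest weight
element} is one killed by every $e_i$.

\subsection{Crystal structure on patterns}
For $\lambda\in\Lambda_+$, let $B_\lambda$ be the set of Gelfand--Tsetlin
patterns with $T(n,j)=\lambda_j$. Let $\wt_i(T)$ be the sum of row $i$
minus the sum of row $i-1$. When $\lambda_n\ge0$, we identify $T$ with the
semistandard tableau that has $T(i,j)$ letters $\le i$ in its $j$th row.

Read this tableau row by row from the top, each row from right to left, and
track the excess of letters $i+1$ over letters $i$. Then $\varepsilon_i(T)$
is the largest excess. If it is positive, $e_i$ changes to $i$ the letter
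at which this excess is first reached. For general $\lambda$, the operators
are defined so as to commute with adding a constant to all entries.

These rules make $B_\lambda$ a crystal whose only highest weight element is
the pattern $b_\lambda(i,j)=\lambda_j$; see \cite{KN}, and
\cite[Chapter 7]{HoK} for the independence of the reading order. Hence
every element is carried to $b_\lambda$ by a sequence of operators $e_i$.
We also put $c_\lambda(i,j)=\lambda_{n-i+j}$. Every $T\in B_\lambda$
satisfies $c_\lambda\le T$ entrywise, so $c_\lambda$ is the only element of
weight $(\lambda_n,\dots,\lambda_1)$.

Let $\Crystals$ be the category of crystals isomorphic to disjoint unions
of the $B_\lambda$. If $a$ is a highest weight element of weight $\lambda$
in such a crystal $A$, there is a unique morphism $B_\lambda\to A$ sending
$b_\lambda$ to $a$. We write it $T\mapsto T[a]$.

\subsection{Tensor product and commutor}
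The crystal $A\otimes B$ is the set $A\times B$ with additive weights. The
operator $e_i$ acts on the first factor of $a\otimes b$ if
$\varepsilon_i(a)>\varphi_i(b)$, and $f_i$ does so if
$\varepsilon_i(a)\ge\varphi_i(b)$. Otherwise they act on the second factor.
The associator is $a\otimes(b\otimes c)\mapsto(a\otimes b)\otimes c$.
Theorem \ref{theta} will show that $\Crystals$ is closed under $\otimes$.

Each $B_\lambda$ has a unique involution $\xi$ that reverses the
coordinates of the weight and satisfies $\xi e_i=f_{n-i}\xi$. It is the
Sch\"utzenberger involution \cite{LLT}, and we use no other description of
it. It exchanges $b_\lambda$ and $c_\lambda$. Apply $\xi$ to each component
of an object of $\Crystals$. The commutor of \cite{HK,HK2} is
\[
\sigma(a\otimes b)=\xi\bigl(\xi(b)\otimes\xi(a)\bigr).
\]
Since $\varepsilon_{n-i}(\xi b)=\varphi_i(b)$ and
$\varphi_{n-i}(\xi a)=\varepsilon_i(a)$, the bijection
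$a\otimes b\mapsto\xi(b)\otimes\xi(a)$ turns $e_i$ into $f_{n-i}$. So
$\sigma$ is a natural isomorphism of crystals.

\section{Equivalence of Categories}

A functor $\Phi$ between our two categories is \textbf{compatible} with the
associator and the commutor if it comes with a natural isomorphism
$\phi:\Phi(A)\otimes\Phi(B)\to\Phi(A\otimes B)$ such that
\begin{align}
\Phi(\alpha)\circ\phi\circ(1\otimes\phi)
 &=\phi\circ(\phi\otimes1)\circ\alpha,\label{assoc}\\
\Phi(\sigma)\circ\phi&=\phi\circ\sigma.\label{comm}
\end{align}

\begin{Theorem}[Henriques--Kamnitzer]\label{main}
There are mutually inverse equivalences $\Phi:\Crystals\to\Hives$ and
$\Psi:\Hives\to\Crystals$, both compatible with the associator and the
commutor.
\end{Theorem}

\section{Proof of the equivalence}

Let $\Phi(B)_\lambda$ be the set of highest weight elements of weight
$\lambda$ in $B$, and let $\Psi(A)=\bigsqcup_\lambda A_\lambda\times
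B_\lambda$. The maps $a\mapsto(a,b_\lambda)$ and $(b,T)\mapsto T[b]$ show
that these functors are inverse equivalences.

It is enough to make $\Phi$ compatible. Indeed, identify $\Phi\Psi$ with
the identity, and define
$\psi:\Psi(A)\otimes\Psi(B)\to\Psi(A\otimes B)$ by $\Phi(\psi)=\phi^{-1}$.
The faithful functor $\Phi$ then takes the two identities for $\psi$ to
rearrangements of \eqref{assoc} and \eqref{comm}. By naturality, it is
enough to check those on the crystals $B_\lambda$.

\subsection{Crystal operators on quasi-hives}
Let $R$ be a labelling and $0<i<n$. Find the leftmost edge of row $i$ whose
vertical rhombus has slack $m_i(R)$. Define $E_iR$ by adding $1$ at the
vertices of row $i$ to the right of the midpoint of that edge.

\begin{Lemma}\label{dict}
Let $R$ be a quasi-hive with left side $\mu$ and right side $\nu$. Then
$\wt(\wh R)=\nu-\mu$, and
\[
\varepsilon_i(\wh R)=\mu_i-\mu_{i+1}-m_i(R),\qquad
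\varphi_i(\wh R)=\nu_i-\nu_{i+1}-m_i(R).
\]
Moreover $e_i\wh R=\wh{E_iR}$ if $E_iR$ is a quasi-hive, and $e_i\wh R=0$
otherwise.
\end{Lemma}

\begin{proof}
Adding a multiple of $y$ to $R$, we may assume that $T=\wh R$ is a tableau.
We have $\sum_{j\le k}T(i,j)=R(i-k,k)-R(i,0)$, which gives the weight.

Let $h_k$ be the excess at the moment when the letters $i+1$ of the $k$th
row of the tableau have been read, and its letters $i$ have not. The
largest excess is one of $h_1,\dots,h_{i+1}$. Also $h_{i+1}\le h_i$, since
every $i+1$ in row $i+1$ lies below an $i$. For $k\le i$, the sums telescope:
\begin{align*}
h_k&=\sum_{j\le k}\bigl(T(i+1,j)-T(i,j)\bigr)
    -\sum_{j<k}\bigl(T(i,j)-T(i-1,j)\bigr)
    =\mu_i-\mu_{i+1}-r_k,\\
r_k&=R(i-k+1,k-1)+R(i-k,k)-R(i-k,k-1)-R(i-k+1,k).
\end{align*}
Here $r_k$ is the slack of the vertical rhombus on the $k$th edge of row
$i$. This gives $\varepsilon_i$, and hence $\varphi_i$.

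Let $k$ be the first index minimizing $r_k$. Then $\wh{E_iR}$ is $T$ with
$T(i,k)$ raised by one. If $\varepsilon_i(T)>0$, this is $e_iT$. If
$\varepsilon_i(T)=0$, then $h_1=T(i+1,1)-T(i,1)$ is zero and $k=1$, so
$\wh{E_iR}$ is not a Gelfand--Tsetlin pattern.
\end{proof}

\subsection{Associator}
Every pair of patterns has the form $(\wh M,\wh N)$ for a solution on
$\Tet$, and this solution is unique up to adding a function of $a_0$. Such
an addition preserves \eqref{ptolemy}, the array $\wh Q$, and the labelling
$P$ up to a constant. Conversely, a hive $P$ with right side $\gamma$ and a
pattern $\wh Q\in B_\gamma$ determine a solution up to the same ambiguity.
So Proposition \ref{faces}(a) gives a bijection
\[
\Theta:B_\lambda\otimes B_\mu\longrightarrow
\bigsqcup_\gamma\HIVE_{\lambda\mu}^\gamma\times B_\gamma,
\qquad \wh M\otimes\wh N\longmapsto(P,\wh Q).
\]
Regard the target as a crystal, with one component for each hive.

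\begin{Theorem}\label{theta}
The map $\Theta$ is an isomorphism of crystals.
\end{Theorem}

\begin{proof}
The right side of $N$ is the left side of $M$, while the left side of $N$
and the right side of $M$ are those of $Q$. By Lemma \ref{dict}, $\Theta$
therefore preserves weights, and
\begin{equation}\label{compare}
\varepsilon_i(\wh M)-\varphi_i(\wh N)=m_i(N)-m_i(M).
\end{equation}
As $\Theta$ is a bijection, it remains to show that it commutes with $e_i$.

Let $F$ be a solution with faces $M,N,P,Q$. The slice $a_0=n-i$ has as its
base row $i$ of $Q$, and as its roof row $i$ of $N$ followed by row $i$ of
$M$, all read from left to right. Apply Lemma \ref{path} to its slacks, and
extend $\chi$ by zero. Then $F+\chi$ is a solution. Call its faces
$M',N',P',Q'$. We have $P'=P$ and $Q'=E_iQ$.

If \eqref{compare} is positive, the first edge of least slack on the roof
lies in $M$, so $M'=E_iM$ and $N'=N$. Otherwise it lies in $N$, so
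$N'=E_iN$, while $M'$ is $M$ with $1$ added along all of row $i$. This is
the tensor product rule: by Lemma \ref{dict}, $e_i(\wh M\otimes\wh N)$
equals $\wh{M'}\otimes\wh{N'}$ if $M'$ and $N'$ are quasi-hives, and is $0$
otherwise. By Proposition \ref{faces}(a), they are quasi-hives exactly when
$Q'$ is one, that is, when $e_i\wh Q\ne0$. In that case
$\Theta(\wh{M'}\otimes\wh{N'})=(P,e_i\wh Q)$.
\end{proof}

The two extreme elements of each component come from explicit solutions.

\begin{Lemma}\label{extreme}
If $P\in\HIVE_{\lambda\mu}^\gamma$, then
$\Theta(\wh P\otimes b_\mu)=(P,b_\gamma)$ and
$\Theta(c_\lambda\otimes\wh{P^\circ})=(P,c_\gamma)$.
\end{Lemma}

\begin{proof}
Consider the functions
\[
F^+(a)=P(a_2,\,a_3,\,a_0+a_1),\qquad F^-(a)=P(a_2,\,a_0+a_3,\,a_1).
\]
For each of them, one term of the maximum in \eqref{ptolemy} is identical
to the left-hand side, and exceeds the other term by the slack of a rhombus
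of $P$. So both are solutions, and both restrict to $P$ on $a_0=0$. The
faces $M,N,Q$ of $F^+$ take $(x,y)$ to $P(x,y)$, $P(y,0)$, $P(0,y)$, with
patterns $\wh P$, $b_\mu$, $b_\gamma$. Those of $F^-$ take $(x,y)$ to
$P(x,n-x)$, $P^\circ(x,y)$, $P(0,n-x)$, with patterns $c_\lambda$,
$\wh{P^\circ}$, $c_\gamma$.
\end{proof}

Thus $P\mapsto\wh P\otimes b_\mu$ is a bijection from
$\HIVE_{\lambda\mu}^\gamma$ to the highest weight elements of weight
$\gamma$ in $B_\lambda\otimes B_\mu$. This gives the natural isomorphism
\[
\phi(a,b,P)=\wh P[a]\otimes b .
\]
Evaluate the two sides of \eqref{assoc} on
$(b_\lambda,(b_\mu,b_\nu,N),M)$. The left side gives
$(\wh M\otimes\wh N)\otimes b_\nu$, and the right side gives
$\wh Q[\wh P\otimes b_\mu]\otimes b_\nu$. They agree, because
\[
\wh Q[\wh P\otimes b_\mu]=\Theta^{-1}(P,\wh Q)=\wh M\otimes\wh N
\]
by Theorem \ref{theta} and Lemma \ref{extreme}. This proves \eqref{assoc}.

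\subsection{Commutor}\label{sec:com}
We will deduce \eqref{comm} from the following description of $\xi$.

\begin{Theorem}\label{schutz}
If $R$ is a quasi-hive, then so is $R^\dagger$, and
$\wh{R^\dagger}=\xi(\wh R)$.
\end{Theorem}

Its proof rests on a second application of Lemma \ref{path}.

\begin{Proposition}\label{reflect}
Let $R$ be a labelling and $0<i<n$. Then $m_{n-i}(R^\dagger)=m_i(R)$, and
$E_{n-i}\bigl((E_iR)^\dagger\bigr)$ is $R^\dagger$ with $1$ added along all
of row $n-i$.
\end{Proposition}

\begin{Example}
For $n=3$, here are a labelling $R$, the labelling $E_1R$, and their images
under $\dagger$:
\[
\setlength{\arraycolsep}{1pt}
\begin{array}{ccccccc}
&&&8\\&&7&&8\\&4&&7&&8\\0&&4&&6&&6\end{array}
\ \mapsto\
\begin{array}{ccccccc}
&&&-2\\&&0&&2\\&0&&4&&5\\0&&4&&6&&6\end{array}
\qquad\qquad
\begin{array}{ccccccc}
&&&8\\&&7&&\mathbf 9\\&4&&7&&8\\0&&4&&6&&6\end{array}
\ \mapsto\
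\begin{array}{ccccccc}
&&&-2\\&&0&&2\\&\mathbf 1&&4&&5\\0&&4&&6&&6\end{array}
\]
The first pair is an example from \cite{HK}. A change at the right end of
row $1$ emerges at the left end of row $2$.
\end{Example}

\begin{proof}[Proof of Proposition \ref{reflect}]
Let $F$ be the solution on $\Oct$ that extends $R$, and consider the
triangles
\[
\Delta=\Oct\cap\{t+x+y=2i\},\qquad \Delta'=\Oct\cap\{t-x-y=2i\}.
\]
Their bases are row $i$ of $R$ and row $n-i$ of $R^\dagger$, and the
transverse rhombi there are the vertical ones. Their roofs lie in the
walls, and they meet only at their common apex $q=(0,0,2i)$. Since $0<i<n$,
the transverse rhombi of all edges off the walls lie in $\Oct$. Direct
$\Delta$ from the wall $y=0$ to the wall $x=0$, and $\Delta'$ the opposite
way. Thus the row of $R$ is read from the left, and the row of $R^\dagger$
from the right.

Label the edges by their slacks, with one exception in each triangle: the
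edge of the roof that ends at $q$ receives the label
\[
m=F(q)-F(1,1,2i)
\]
in place of $\infty$. The minimum rule holds on the unit triangles not
containing $q$, by Lemma \ref{min}. The two that contain $q$ belong to the
centres $c=q\pm\bt$. By the corner rule, their horizontal sides have slack
\[
F(c+\bx)+F(c+\by)-F(q\pm2\bt)-F(1,1,2i)=m,
\]
so the minimum rule holds there too. The only finite label on either roof
is $m$. Hence Lemma \ref{path}(a) gives $m_i(R)=m=m_{n-i}(R^\dagger)$.

The functions that Lemma \ref{path}(b) provides on $\Delta$ and $\Delta'$
both equal $1$ at $q$. Combine them into one function $\chi$, extended by
zero. We claim that $F+\chi$ is a solution. An octahedron that meets both
triangles has a centre with $t\pm(x+y)\in\{2i-1,2i+1\}$, and so with
$x+y\le1$. Hence the octahedron of an interior centre meets at most one of
them, and Lemma \ref{path}(c) gives the interior rule. On the walls, $\chi$
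equals $1$ exactly along the side of $\Delta$ in $x=0$ and the side of
$\Delta'$ in $y=0$. So it agrees there with the indicator function of
$t-x+y=2i$, which has the form \eqref{trivial}. The wall and corner rules
are linear and involve only points on the walls, so they hold as well.

The solution $F+\chi$ extends $E_iR$. Therefore $(E_iR)^\dagger$ is
obtained from $R^\dagger$ by adding $1$ in row $n-i$, to the left of the
midpoint of the rightmost edge of slack $m$. That edge now has slack $m+1$.
The edges to its left have slack at least $m+2$, and those to its right at
least $m+1$. So $E_{n-i}$ adds $1$ at the remaining vertices of the row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schutz}]
Let $\wh R\in B_\mu$. We use induction on the number of operators $e_i$
needed to reach $b_\mu$. If $\wh R=b_\mu$, then $R(x,y)=g(y)+h(x+y)$ for
functions with $g(j)-g(j-1)=\mu_j$ and $h(0)=0$. By \eqref{trivial}, the
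solution that extends $R$ is
\[
g\bigl(\tfrac{t-x+y}2\bigr)+h\bigl(\tfrac{t+x+y}2\bigr)
+h\bigl(\tfrac{t-x-y}2\bigr).
\]
So $R^\dagger(x,y)$ is $g(n-x)$ plus a function of $x+y$, and
$\wh{R^\dagger}=c_\mu=\xi(b_\mu)$.

Otherwise choose $i$ with $e_i\wh R\ne0$, and put $R'=(E_iR)^\dagger$. By
Lemma \ref{dict} and induction, $R'$ is a quasi-hive with
$\wh{R'}=\xi(e_i\wh R)=f_{n-i}\xi(\wh R)$. Then Lemma \ref{dict} and
Proposition \ref{reflect} give
\[
\xi(\wh R)=e_{n-i}\wh{R'}=\wh{E_{n-i}R'}=\wh{R^\dagger}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{star}]
If $R$ is a hive, then $R^\dagger$ is a quasi-hive by Theorem \ref{schutz},
and $m_{n-i}(R^\dagger)=m_i(R)\ge0$. So the involution $\dagger$ preserves
hives. Rotation does too, and hence $\star$ permutes the set of all hives.

It remains to find the sides of $P^\star$. Let $F$ be the solution that
extends $R=P^\circ$. On the walls, $F$ is determined by the values $R(k,0)$
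and $R(0,k)$. These values can be matched by a solution
$g_1(t-x+y)+g_2(t+x-y)$, which then agrees with $F$ on the walls. Up to
constants independent of $k$, this gives
\[
P^\star(k,0)=R(0,n-k)=P(n-k,k),\qquad P^\star(0,k)=R(n-k,0)=P(0,k).
\]
Also $P^\star(n-k,k)=R(n-k,k)=P(k,0)$. So $\star$ exchanges the bottom and
left sides, and keeps the right side.
\end{proof}

Finally, let $P\in\HIVE_{\lambda\mu}^\nu$. By Theorem \ref{schutz},
\[
\sigma(c_\lambda\otimes\wh{P^\circ})
=\xi\bigl(\xi(\wh{P^\circ})\otimes b_\lambda\bigr)
=\xi(\wh{P^\star}\otimes b_\lambda).
\]
By Lemma \ref{extreme}, the element $c_\lambda\otimes\wh{P^\circ}$ lies in
the component with highest weight element $\wh P\otimes b_\mu$. The
right-hand side lies in the component with highest weight element
$\wh{P^\star}\otimes b_\lambda$. Since $\sigma$ is an isomorphism of
crystals, it follows that
\[
\sigma(\wh P\otimes b_\mu)=\wh{P^\star}\otimes b_\lambda .
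\]
This is \eqref{comm}, and Theorem \ref{main} is proved. \qed

\begin{thebibliography}{BFPS}

\bibitem[BFPS]{BFPS} B. Brubaker, G. Frieden, P. Pylyavskyy and
T. Scrimshaw, \emph{Crystal invariant theory I: Geometric RSK},
arXiv:2112.00524.

\bibitem[DK1]{DK1} V. Danilov and G. Koshevoy, \emph{A simple proof of
associativity and commutativity of LR-coefficients (or the hive ring)},
arXiv:math/0409447.

\bibitem[DK2]{DK2} V. Danilov and G. Koshevoy, \emph{Arrays and the
combinatorics of Young tableaux}, Russian Math. Surveys \textbf{60} (2005),
269--334.

\bibitem[DK3]{DK3} V. Danilov and G. Koshevoy, \emph{Arrays and the
octahedron recurrence}, arXiv:math/0504299.

\bibitem[F]{Fei} J. Fei, \emph{Crystal structure of upper cluster
algebras}, arXiv:2309.08326.

\bibitem[GS]{GS} A. Goncharov and L. Shen, \emph{Geometry of canonical
bases and mirror symmetry}, Invent. Math. \textbf{202} (2015), 487--633.

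\bibitem[HK1]{HK} A. Henriques and J. Kamnitzer, \emph{The octahedron
recurrence and $\gl$ crystals}, Adv. Math. \textbf{206} (2006), 211--249;
arXiv:math/0408114.

\bibitem[HK2]{HK2} A. Henriques and J. Kamnitzer, \emph{Crystals and
coboundary categories}, Duke Math. J. \textbf{132} (2006), 191--216.

\bibitem[HoK]{HoK} J. Hong and S.-J. Kang, \emph{Introduction to Quantum
Groups and Crystal Bases}, Grad. Stud. Math. 42, Amer. Math. Soc., 2002.

\bibitem[KN]{KN} M. Kashiwara and T. Nakashima, \emph{Crystal graphs for
representations of the $q$-analogue of classical Lie algebras}, J. Algebra
\textbf{165} (1994), 295--345.

\bibitem[KTW]{KTW} A. Knutson, T. Tao and C. Woodward, \emph{A positive
proof of the Littlewood--Richardson rule using the octahedron recurrence},
Electron. J. Combin. \textbf{11} (2004), R61.

\bibitem[LLT]{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Crystal
graphs and $q$-analogues of weight multiplicities for the root system
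$A_n$}, Lett. Math. Phys. \textbf{35} (1995), 359--374.

\end{thebibliography}

\end{document}
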